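\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\enc}{\mathsf{ENC}}
\newcommand{\dec}{\mathsf{DEC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\rc}{\mathbf{R}^{\rightarrow,pub}}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the optimal lower bound for universal relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the universal relation problem $\ur_k$, Alice and Bob hold distinct
$n$-bit strings, and after one message from Alice, Bob has to list $k$
positions where they differ (all of them, if there are fewer). Kapralov,
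Nelson, Pachocki, Wang, Woodruff, and Yahyazadeh showed that the public coin
complexity with failure probability $\delta$ is
$\Theta(\min\{n,t\log^2(n/t)\})$ for $t=\max\{k,\log(1/\delta)\}$, even when
Bob's support is contained in Alice's. Optimal space lower bounds for samplers
and for finding duplicates in streams follow from their theorem.

We give a short, self-contained proof of the whole theorem. Each of the two
original proofs treats large $k$ and small $\delta$ separately. Here a single
encoding handles both, for every $\delta$ bounded away from $1$. Its adaptive
queries are controlled by one observation: deleting an element from a set
raises the probability of any event about a rate-$p$ sample of that set by a
factor of at most $1/(1-p)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A turnstile stream builds a vector by adding to and subtracting from its
coordinates. An $\ell_0$-sampler \cite{FIS08} keeps a small summary of the
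stream from which it can draw a random nonzero coordinate, and such samplers
are the basic subroutine of dynamic graph algorithms \cite{AGM12}.
Applications often need several samples at once, or a very small failure
probability. The memory this requires is governed by a communication problem.

\paragraph{Universal relation.}
We identify strings in $\{0,1\}^n$ with subsets of $[n]$. In $\ur_k$, Alice has
$S\subseteq[n]$, Bob has $T\ne S$, and Bob must output
$\min\{k,|S\triangle T|\}$ distinct elements of $S\triangle T$. The case $k=1$
goes back to \cite{KRW95}. In the easier problem $\ur_k^\subset$, it is promised
that $T\subsetneq S$, and Bob is told $|S|$. We write $\rc_\delta(f)$ for the
least $s$ such that $f$ has a public coin protocol, consisting of one $s$-bit
message from Alice, that fails with probability at most $\delta$ on each input.

A sampler gives a protocol for $\ur_k^\subset$: Alice inserts $S$ and sends the
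memory contents, and Bob deletes $T$ and asks for samples. Finding a duplicate
in a stream gives a protocol for $\ur_1^\subset$ in a similar way. These
reductions appear in \cite{KNPWWY17}, building on \cite{JST11}.

\paragraph{Our main contribution:}
We give a simpler proof of the main theorem of \cite{KNPWWY17}. Throughout,
$\log$ is to base $2$ and
\[
  t=\min\bigl\{n,\ \max\{k,\lceil\log(1/\delta)\rceil\}\bigr\}.
\]

\begin{theorem}[\cite{KNPWWY17}]\label{thm:main}
Fix $0<\eps\le 1/2$. For all sufficiently large $n$, all $1\le k\le n$, and all
$0\le\delta\le1-\eps$, both $\rc_\delta(\ur_k^\subset)$ and $\rc_\delta(\ur_k)$
are $\Theta(t\log^2(2n/t))$. The implied constants and the threshold for $n$
depend only on $\eps$.
\end{theorem}

This is the bound $\Theta(\min\{n,t\log^2(n/t)\})$, written so that it has its
intended value $\Theta(n)$ also when $t$ is close to $n$. Some threshold for $n$
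is necessary, since for $k=1$ and $n\le1/\eps$ Bob can simply guess.

The lower bound is proved in Section~\ref{sec:lb} and the upper bound in the
appendix. Apart from elementary inequalities, we use two textbook facts.
\begin{itemize}
\item \emph{Source coding} \cite{CT06}. A prefix-free binary code for a uniformly
random $N$-bit string has expected length at least $N$.
\item \emph{Chernoff bounds} \cite{MU05}. If $Y$ is a sum of independent
indicators and $\mu=\E Y$, then $\Pr(Y<\mu/2)\le e^{-\mu/8}$ and
$\Pr(Y>2\mu)\le e^{-\mu/3}$.
\end{itemize}

\subsection{Related work}

Jowhari, Sa\u{g}lam, and Tardos \cite{JST11} proved an $\Omega(\log^2n)$ lower
bound for constant $\delta$ and an $O(t\log^2n)$ upper bound. The tight bound
is due to \cite{KNPWWY17}, which incorporates \cite{NPW17} and contains two
proofs. The first uses the protocol to compress a set. For small $\delta$ it
combines a Fano-type inequality for adaptive queries with a mutual information
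bound, obtained by estimating a product of ratios of binomial coefficients. For
large $k$ it uses a second encoder. The other proof consists of two reductions
from augmented indexing. It uses set systems with small intersections,
replicated elements, a hidden permutation, and a union bound over typical
query sets.

Nelson and Yu \cite{NY19} adapted the first proof to information cost. Yu
\cite{Yu21} extended the lower bound to a decision version, by a more involved
argument that keeps the random masking step of the first proof. Recently Chao,
Cen, Ma, and Wang \cite{CCMW26} used a staged lossless encoding for
$\ur_1^\subset$ in their bounds for spanning forests. We know that argument only
from their technical overview, and make no priority claim over its estimates.

Our proof descends from the first proof of \cite{NPW17,KNPWWY17}. The plan of
compressing Alice's input by querying Bob repeatedly is theirs, as is the idea
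of masking each answer by revealing about a $1/\log(1/\delta)$ fraction of the
remaining elements. Their Section~3.2 uses independent subsampling for large
$k$. A pointwise probability bound analogous to our Lemma~\ref{lem:del} occurs
inside the proof of their Lemma~5, and their Lemma~6 bounds the same infinite
product that we meet. Giving Alice one element in each block is a standard
device, which we recall from \cite{Yu21}.

We contribute two simplifications. First, with independent masking, the
pointwise bound follows from a hybrid argument of a few lines, and it bounds
Bob's error directly. Neither mutual information nor binomial coefficients are
needed. Second, by forcing out only \emph{one} of Bob's $k$ answers in each
round, we obtain the dependence on $k$ and on $\delta$ from the same encoder.

\section{Overview of techniques}\label{sec:overview}

Alice's set will represent $m$ values of $b$ bits each. A decoder holds her
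message and knows all the values except those indexed by a \emph{hidden} set
$U\subseteq[m]$. It can therefore run Bob, who returns $k$ of the hidden values.
We shrink $U$ in rounds. When an index leaves $U$, the encoder must write down
its value, unless Bob has just supplied it. Every value supplied by Bob saves
$b$ bits, and by source coding Alice's message must be long enough to account
for the savings.

In each round we delete one of Bob's answers from $U$, and then keep each
remaining index independently with probability $e^{-1/K}$. For $K\ge1$ this
saves about $1+k/K$ values per round: the deleted answer, and those of the
other answers that happen to be dropped. It takes about $K\log(m/t)$ rounds for
$U$ to shrink to size $t$, so the total saving is about $(K+k)\,b\log(m/t)$
bits. We will take $K=\Theta(\log(1/\delta))$ and make both $b$ and $\log(m/t)$
of order $\log(n/t)$. The saving is then $\Theta(t\log^2(n/t))$.

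The difficulty is that $U$ depends on Bob's earlier answers, and hence on the
protocol's coins, so the error guarantee does not apply to it. However, an
index deleted $j$ rounds ago would have been dropped by now anyway with
probability $1-e^{-j/K}$. Old deletions thus barely matter, and their total
effect is bounded however many rounds we run. To state this, call a random
subset of $W$ a \emph{$p$-sample} of $W$ if it contains each element
independently with probability $p$.

\begin{lemma}[Deletion lemma]\label{lem:del}
Let $K>0$ and $\rho=e^{-1/K}$. Starting from $U_0=[m]$, form $U_r$ by deleting
at most one element of $U_{r-1}$, chosen as a function of $U_{r-1}$, and then
taking a fresh $\rho$-sample of what remains. Let $V_r$ be a $\rho^r$-sample of
$[m]$. Then for every $r\ge0$ and every family $\B$ of subsets of $[m]$,
\[
  \Pr(U_r\in\B)\le e^{2K}\Pr(V_r\in\B).
\]
\end{lemma}

We apply the lemma with $\B$ the family of hidden sets on which Bob fails. The
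set $V_r$ is independent of the protocol's coins, so Bob errs on it with
probability at most $\delta$. For $K=\frac14\ln(1/\delta)$, he then errs on $U_r$
with probability at most $\sqrt\delta$, which is still bounded away from $1$.
The factor $e^{2K}$ does not involve $k$, because the other $k-1$ answers have no
influence on the next hidden set.

\section{Lower bound via the deletion lemma}\label{sec:lb}

Fix a protocol for $\ur_k^\subset$ with $s$-bit messages and failure probability
at most $\delta\le1-\eps$, and let $\sigma$ denote its coins. Put
$C=8^{\lceil8/\eps\rceil}$. Until Corollary~\ref{cor:all} we assume $t\le n/C$.
In particular, $\delta>0$ and $t=\max\{k,\lceil\log(1/\delta)\rceil\}$. Set
\[
  b=\Bigl\lfloor\tfrac13\log\tfrac nt\Bigr\rfloor,\qquad m=t\,4^b,\qquad
  K=\tfrac14\ln\tfrac1\delta,\qquad \rho=e^{-1/K},\qquad R=\lceil Kb/2\rceil .
\]
Note that $b\ge8/\eps\ge16$.

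\subsection{Encoding/decoding scheme}

Since $m2^b=t\,8^b\le n$, we may regard $[m]\times\{0,1\}^b$ as a subset of $[n]$.
We encode a uniformly random $z=(z_1,\dots,z_m)$ with each $z_i\in\{0,1\}^b$.
For $U\subseteq[m]$, let
\[
  S=\{(i,z_i):i\in[m]\},\qquad T_U=\{(i,z_i):i\notin U\},
\]
and let $M$ be Alice's message on $S$. If $U\neq\emptyset$, then $(S,T_U)$ is a
legal input with $|S|=m$. Given $z$ and $\sigma$, call $U$ \emph{good} if
$|U|\ge k$ and Bob answers correctly on $(M,T_U)$, and \emph{bad} otherwise. For
good $U$, his answer is $\{(i,z_i):i\in A(U)\}$ for some $k$-element set
$A(U)\subseteq U$.

The encoder and decoder share $\sigma$ and $\rho$-samples $P_1,\dots,P_R$ of $[m]$.
All of $z,\sigma,P_1,\dots,P_R$ are independent. Values are always written in
increasing order of index.

\begin{algorithm}[H]
\caption{Encoder $\enc(z)$.}
\begin{algorithmic}[1]
\State write $M$, and set $U_0\gets[m]$
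\For{$r=1,\dots,R$}
  \If{$U_{r-1}$ is good}
    \State write $1$;\quad $A_r\gets A(U_{r-1})$;\quad
           $U_r\gets(U_{r-1}\setminus\{\min A_r\})\cap P_r$
  \Else
    \State write $0$;\quad $A_r\gets\emptyset$;\quad $U_r\gets U_{r-1}\cap P_r$
  \EndIf
  \State write $z_i$ for each $i\in U_{r-1}\setminus(U_r\cup A_r)$
\EndFor
\State write $z_i$ for each $i\in U_R$
\end{algorithmic}
\end{algorithm}

The decoder $\dec$ reads $M$ and then replays the rounds. At the start of round
$r$ it knows $U_{r-1}$ and $z_i$ for every $i\notin U_{r-1}$, so it knows
$T_{U_{r-1}}$. It reads one bit. If the bit is $1$, it runs Bob on
$(M,T_{U_{r-1}})$ and learns $A_r$ together with the values indexed by $A_r$.
Otherwise $A_r=\emptyset$. In either case it can compute $U_r$ and read the
values written in this round, after which it knows $z_i$ for every $i\notin U_r$.
After round $R$ it reads the remaining values and outputs $z$.

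\subsection{Analysis}

\begin{lemma}\label{lem:code}
$s\ge b\sum_{r=1}^R\E|A_r\setminus U_r|-R$.
\end{lemma}
\begin{proof}
Fix the shared randomness. The decoder always recovers $z$, reading from left to
right and stopping exactly at the end of $\enc(z)$. The code is therefore
prefix-free, and its expected length is at least $mb$. Each value is written
once, except for those indexed by the disjoint sets
$A_r\setminus U_r\subseteq U_{r-1}\setminus U_r$, which are never written. So the
length is $s+R+mb-b\sum_r|A_r\setminus U_r|$. Averaging over the shared
randomness gives the claim.
\end{proof}

To show that many rounds contribute to this sum, we first prove the deletion
lemma.

\begin{proof}[Proof of Lemma~\ref{lem:del}]
Let $f_j(W)$ be the probability that a $\rho^j$-sample of $W$ belongs to $\B$.
Thus $f_0$ is the indicator of $\B$, and $f_r([m])=\Pr(V_r\in\B)$. A
$\rho^j$-sample of $W$ misses a given $a\in W$ with probability $1-\rho^j$, and
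conditioned on this it is a $\rho^j$-sample of $W\setminus\{a\}$. Hence for
$j\ge1$,
\[
  f_j(W\setminus\{a\})\le\frac{f_j(W)}{1-\rho^j}.
\]
Write $U'_{i-1}$ for the set $U_{i-1}$ after the deletion, if there is one. A
$\rho^{j-1}$-sample of a $\rho$-sample is a $\rho^j$-sample, so
\[
  \E f_{j-1}(U_i)=\E f_j(U'_{i-1})\le\frac{\E f_j(U_{i-1})}{1-\rho^j}.
\]
Applying this with $(i,j)=(r,1),(r-1,2),\dots,(1,r)$ gives
\[
  \Pr(U_r\in\B)=\E f_0(U_r)\le\Pr(V_r\in\B)\prod_{j=1}^r\frac1{1-\rho^j}.
\]
The product is at most $e^{2K}$, because $e^x-1\ge x$ gives
\[
  \sum_{j\ge1}\ln\frac1{1-\rho^j}
  =\sum_{j\ge1}\sum_{\ell\ge1}\frac{\rho^{j\ell}}{\ell}
  =\sum_{\ell\ge1}\frac1{\ell\,(e^{\ell/K}-1)}
  \le\sum_{\ell\ge1}\frac K{\ell^2}<2K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
For $0\le r<R$, the encoder's set $U_r$ is good with probability at least
$\eps/4$.
\end{lemma}
\begin{proof}
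Let $V_r$ be a $\rho^r$-sample of $[m]$, independent of $(z,\sigma)$. Once $z$ and
$\sigma$ are fixed, the bad sets form a fixed family, and the encoder's sets
evolve as in Lemma~\ref{lem:del}. Apply that lemma and average over
$(z,\sigma)$ to get
\[
  \Pr(U_r\text{ is bad})\le e^{2K}\Pr(V_r\text{ is bad})
  \le\delta^{-1/2}\bigl(\delta+\Pr(|V_r|<k)\bigr).
\]
The second step uses the protocol's error guarantee, which applies because
$(z,V_r)$ is independent of $\sigma$.

Since $r<Kb/2$, we have $\E|V_r|=t\,4^be^{-r/K}\ge t\,2^b\ge2k$. The Chernoff bound
gives $\Pr(|V_r|<k)\le e^{-t2^b/8}$. Also $\delta^{-1/2}\le e^t$, and
$2^b/8-1\ge b$ because $b\ge16$. Therefore
\[
  \Pr(U_r\text{ is bad})\le\sqrt\delta+e^{-b}
  \le1-\frac\eps2+\frac1b\le1-\frac\eps4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb}
If $\delta\le1-\eps$ and $t\le n/C$, then
$\rc_\delta(\ur_k^\subset)\ge\eps^2t\,b^2/480$.
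\end{theorem}
\begin{proof}
Condition on $z,\sigma,P_1,\dots,P_{r-1}$, and suppose that $U_{r-1}$ is good.
The least element of $A_r$ is certainly outside $U_r$, and each of the other
$k-1$ elements is outside $U_r$ with probability $1-\rho\ge1/(K+1)$. The
conditional expectation of $|A_r\setminus U_r|$ is thus at least
\[
  g=1+\frac{k-1}{K+1}=\frac{K+k}{K+1}.
\]
By Lemmas~\ref{lem:code} and~\ref{lem:good}, and since $\eps bg\ge8$,
\[
  s\ge R\Bigl(\frac{\eps bg}4-1\Bigr)\ge\frac{\eps bgR}8
   \ge\frac{\eps b^2}{16}\cdot\frac K{K+1}\cdot(K+k).
\]
Finally, $K\ge(1-\delta)/4\ge\eps/4$ gives $K/(K+1)\ge\eps/5$, and
$t\le k+\log(1/\delta)\le6(K+k)$.
\end{proof}

\begin{corollary}\label{cor:all}
For $n\ge C$, $1\le k\le n$, and $0\le\delta\le1-\eps$, we have
$\rc_\delta(\ur_k^\subset)=\Omega(t\log^2(2n/t))$.
\end{corollary}
\begin{proof}
If $t\le n/C$, use Theorem~\ref{thm:lb} and $\log(2n/t)\le3b+4\le4b$.
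Otherwise let $t'=\lfloor n/C\rfloor$. Asking for fewer elements or allowing
more error only makes the problem easier, so we may replace $k$ by
$\min\{k,t'\}$ and $\delta$ by $\max\{\delta,2^{-t'}\}\le1-\eps$. This replaces
$t$ by $t'$, and Theorem~\ref{thm:lb} gives the bound $\Omega(n)$. That suffices,
since $t\log^2(2n/t)=O(n)$ for $1\le t\le n$.
\end{proof}

Every protocol for $\ur_k$ also solves $\ur_k^\subset$. Hence
Corollary~\ref{cor:all} and Theorem~\ref{thm:ub} below together prove
Theorem~\ref{thm:main}.

\begin{remark}
\textup{We have not optimized the dependence on $\eps$, which is a constant in
Theorem~\ref{thm:main}. For $\delta$ tending to $1$, Theorem~3 of
\cite{KNPWWY17} states a better dependence on $1-\delta$ than our argument gives.}
\end{remark}

\appendix
\section{Appendix}
\subsection{A matching upper bound for $\ur_k$}

The protocol below is the subsampling protocol of \cite{JST11}, with the
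parameters of \cite{KNPWWY17}. Since only communication is charged, a public
random hash function can take the place of their linear sparse recovery.

\begin{theorem}\label{thm:ub}
For $1\le k\le n$ and $0\le\delta<1$, we have
$\rc_\delta(\ur_k)=O(t\log^2(2n/t))$.
\end{theorem}
\begin{proof}
If $t>n/64$, Alice sends $S$ using $n$ bits. Otherwise $2^{-t}\le\delta$. Let
$L=\lfloor\log(n/t)\rfloor$, and let $\mathcal Z$ be the family of subsets of
$[n]$ with at most $64t$ elements, so that
$|\mathcal Z|\le(en/(64t))^{64t}\le(n/t)^{64t}$. Set
\[
  w=\lceil\log((L+1)|\mathcal Z|)\rceil+t+2=O(t\log(n/t)).
\]
The public coins specify a $2^{-j}$-sample $Q_j$ of $[n]$ for each $0\le j\le L$
and, independently, a uniformly random function $h$ from subsets of $[n]$ to
$\{0,1\}^w$.

Alice sends $h(S\cap Q_j)$ for every $j$, which takes $(L+1)w=O(t\log^2(n/t))$
bits. Say that $Z\in\mathcal Z$ \emph{matches at level $j$} if
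$h((T\cap Q_j)\triangle Z)=h(S\cap Q_j)$. Bob forms the union of all sets that
match at some level. He outputs $k$ of its elements, or all of them if there are
fewer than $k$.

Let $D=S\triangle T$. The set $D\cap Q_j$ matches at level $j$ whenever it belongs
to $\mathcal Z$, and any other set matches there with probability $2^{-w}$. So
except with probability $2^{-t-2}$, Bob's union is exactly the union of those
sets $D\cap Q_j$ that have at most $64t$ elements. If $|D|\le64t$, this is all of
$D$, because $Q_0=[n]$. Otherwise some $j\le L$ has $16t<|D|2^{-j}\le32t$. By the
Chernoff bounds, $8t\le|D\cap Q_j|\le64t$ except with probability $2e^{-2t}$, and
then Bob's union is a subset of $D$ with at least $k$ elements. The total failure
probability is at most $2^{-t-2}+2e^{-2t}\le2^{-t}\le\delta$.
\end{proof}

\end{document}
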